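\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathrm M}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\LARGE\bf Reduction and fusion of the elliptic R-operator\\[2mm] without the beta integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chicherin, Derkachov and Spiridonov restricted the integral R-operator of the
elliptic modular double to finite-dimensional representations, found a closed
formula for the resulting solutions of the Yang-Baxter equation, and recovered
them by fusion. Both derivations depend on the elliptic beta integral. We prove
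these results using only interpolation in a two-dimensional space of theta
functions and the residue theorem. A regrouping of the kernel makes reduction and
fusion a single computation. The Yang-Baxter equation then follows from one
RLL-relation, which is checked directly.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The commuting transfer matrices of a solvable lattice model are usually built from
a solution of the Yang-Baxter equation (YBE)
\begin{equation}\label{YB}
\R_{12}(u-v)\,\R_{13}(u)\,\R_{23}(v)=\R_{23}(v)\,\R_{13}(u)\,\R_{12}(u-v).
\end{equation}
The elliptic solutions of rank 1 form a hierarchy. It begins with Baxter's R-matrix
\cite{Baxter} and Sklyanin's L-operator \cite{Skl}, from which fusion \cite{KRS}
produces solutions of higher spin. It ends with an integral operator
$\R_{12}(u|g_1,g_2)$ depending on two complex spins, constructed by Derkachov and
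Spiridonov \cite{DS} for the elliptic modular double \cite{double}.

The two ends were joined by Chicherin, Derkachov and Spiridonov \cite{CDS}. Their
main result concerns the spins $g_1=(n+1)\eta+(m+1)\tau/2$, $n,m\ge0$, and their
shifts by $1/2$. It has three parts.
\begin{itemize}
\item[(a)] The integral operator restricts to an $(n+1)(m+1)$-dimensional space of
theta functions in the first tensor factor, and to two such spaces if $g_2$ is of
the same form. The restriction is given by a closed formula.
\item[(b)] The restriction is the fusion of $n$ L-operators of one Sklyanin algebra
and $m$ L-operators of its partner in the double.
\item[(c)] The restriction solves YBE.
\end{itemize}
In \cite{CDS}, part (a) is derived from the elliptic beta integral \cite{beta},
assuming that suitable contours exist. Part (b) uses the star-triangle relation
\cite{bailey} and the inversion formula \cite{SW}, both consequences of that integral.
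Part (c) is inherited from YBE for the general operator, or from the general theory of
fusion. The later matrix factorization \cite{CD} takes the formula in (a) as its
starting point. We know of no other proof.

Our aim is a self-contained proof of all three parts which uses none of these
results, nor the relations of the Sklyanin algebra. The idea is simple. If the four
factors in its kernel are grouped differently, the R-operator acts on $f\otimes\Phi$
through the product $\M f\M'$, where $\M$ and $\M'$ are elliptic Fourier transforms.
When $f$ is a product of theta functions, two-point interpolation moves its factors
through $\M$ one at a time, and each leaves behind a first-order difference operator.
After the last move $\M$ cancels $\M'$. What remains is the fused L-operator.

Several ingredients are known, although we prove each in the form needed.
The contiguous relation comes from \cite{CDKK,DS2}. The exchange of multiplication and
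difference operators by the Fourier transform is a theme of Rains \cite{Rains2}.
For the inversion formula we count residues much as Spiridonov and Warnaar do
\cite{SW}, but we replace their appeal to the beta integral by an integration by parts
of the kind used in \cite{Rains1}. The induction in Sect.~\ref{sec:lattice} is akin to
Rosengren's proof of the Frenkel-Turaev summation \cite{Ros}. The RLL-relation is
obtained by permuting parameters as in \cite{DKK,DS}. The kernel identity behind it,
and its use for finding invariant subspaces, appear in \cite{RR}. Finally, a product of
the shape \eqref{five} below occurs in \cite{CDS} as the symbol of the fused operator,
where it is reached by the star-triangle relation. Our observation is that the integral
operator has this shape from the start.

Sect.~2 fixes the notation and introduces the L-operator. Sect.~3 treats the Fourier
transform. In Sect.~4 we obtain the reduction formula and the RLL-relation.
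In Sect.~5 we deduce fusion and YBE, and collect the results in a theorem.

\section{Theta functions and the L-operator}

\subsection{Basic relations}

Let $p^{1/2}=e^{\pi\ii\tau}$, $q^{1/2}=e^{2\pi\ii\eta}$, $\rho=p^{1/2}q^{1/2}$, and
$|p|,|q|<1$. As in \cite{CDS}, the bases are incommensurate: $p^iq^j\ne1$ for integers
$(i,j)\ne(0,0)$. We use multiplicative variables, and call a function \emph{even} if
$\Phi(1/z)=\Phi(z)$. Meromorphic identities are proved for generic values of the
variables and parameters. Put
\[
\theta(x)=\theta(x;p)=\prod_{j\ge0}(1-xp^j)(1-p^{j+1}/x),\qquad
\Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-xp^iq^j}.
\]
A sign $\pm$ in the argument of $\theta$ or $\Gamma$ denotes the product over both
signs. The definitions give
\begin{equation}\label{basic}
\theta(px)=\theta(1/x)=-\theta(x)/x,\qquad \Gamma(qx)=\theta(x)\Gamma(x),\qquad
\Gamma(x)\Gamma(pq/x)=1,
\end{equation}
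and also
\[
w(x):=\frac1{\Gamma(x^{\pm2})}=\theta(x^2;p)\,\theta(x^{-2};q),\qquad
\lim_{x\to1}(1-x)\Gamma(x)=\frac1{2\kappa},\quad
\kappa=\frac12\prod_{j\ge1}(1-p^j)(1-q^j).
\]
We write $\la=q^{1/2}$. Every statement involving $\la$ has a twin, obtained by
exchanging $p$ and $q$, which we use without comment.

Consider the function
\[
S_t(z,x)=\Gamma(\rho t z^{\pm}x^{\pm})=\frac{\Gamma(\rho t\,xz^\pm)}{\Gamma(\rho t^{-1}xz^\pm)} .
\]
We denote by $S_t^x$ both the function $S_t(\cdot,x)$ and multiplication by it.
From \eqref{basic} we read off
\begin{gather}
\Gamma\bigl(t(\la z)^\pm x^\pm\bigr)=\theta(t\la^{-1}zx^\pm)\,\Gamma(t\la^{-1}z^\pm x^\pm),\label{shift}\\
S^x_tS^x_{1/t}=1,\qquad S^x_{st}=S_s^{x/t}S_t^{sx},\qquad S_\la(z,x)=\theta(p^{1/2}xz^\pm),\label{Sprod}\\
\theta(\rho xz/t)\,S_t(\la z,\la x)=\theta(\rho txz)\,S_t(z,x).\label{Sshift}
\end{gather}

\subsection{Finite-dimensional spaces}\label{sec:spaces}

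Let $V_\la$ be the space of even holomorphic functions on $\C^*$ with
$f(pz)=f(z)/(pz^2)$. Two Laurent coefficients determine such a function, and all the
products $\theta(bz^\pm)$ belong to $V_\la$. Hence $V_\la$ is two-dimensional, and its
elements are determined by their values at two generic points. Interpolation at
$Az$ and $A/z$ gives
\begin{equation}\label{interp}
f(x)=\sum_{\ep=\pm1}\frac{\theta(A^{-1}z^\ep x^\pm)}{\theta(A^{-2})\,\theta(z^{2\ep})}\,f(Az^\ep),
\qquad f\in V_\la .
\end{equation}

A \emph{lattice point} is a number $\nu=\pm q^{n/2}p^{m/2}$ with integers $n,m\ge0$.
It is a product of the \emph{steps} $q^{1/2}$, $p^{1/2}$, $-1$. The spins considered in
the Introduction are those with $e^{2\pi\ii g_1}=\rho\nu$. Let $V_\nu$ be spanned by the
products of $n$ elements of $V_{q^{1/2}}$ and $m$ elements of $V_{p^{1/2}}$. In
particular, $V_{\pm1}=\C$ and $\dim V_\nu\le(n+1)(m+1)$.

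By \eqref{Sprod}, the \emph{generating function} $S_\nu^x$ lies in $V_\nu$.
As $x$ varies it spans $V_\nu$, and $\dim V_\nu=(n+1)(m+1)$. To see this, write
\[
S_\nu(z,x)=H(\rho xz/\nu)\,H(\rho x/\nu z),\qquad
H(y)=\prod_{i=0}^{n-1}\theta(q^ip^my;p)\prod_{j=0}^{m-1}\theta(p^jy;q),
\]
and take $x_{ij}=x_0q^ip^j$ for $0\le i\le n$, $0\le j\le m$, with generic $x_0$. Then
$S_\nu(\rho\nu x_{ij},x_{kl})$ vanishes exactly when $i<k$ or $j<l$. This matrix is
therefore triangular and invertible.

\subsection{The L-operator}

A \emph{difference operator} is a finite sum $\sum_s b_s(z)T_s$ with meromorphic
coefficients, where $T_s\Phi(z)=\Phi(sz)$. It is determined by its action on even
Laurent polynomials, because the numbers $sz+1/(sz)$ are distinct for generic $z$.
Transposition with respect to the weight $w$ is the anti-automorphism
$(bT_s)^{\rm t}=w^{-1}T_s^{-1}bw$. For the first-order operators
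\[
X[\phi]=\frac{\phi(z)}{\theta(z^2)}\,T_\la+\frac{\phi(1/z)}{\theta(z^{-2})}\,T_\la^{-1}
\]
the product formula for $w$ gives
\begin{equation}\label{transp}
X[\phi(z)]^{\rm t}=X[\phi(1/\la z)].
\end{equation}
For $f\in V_\la$ we put $D_A(f)=X[f(Az)]$, so that $D_A(f)^{\rm t}=D_{\la/A}(f)$.

The L-operator acts on functions $F(a,z)$ which lie in $V_\la$ as functions of $a$ and
are even in $z$:
\begin{equation}\label{L}
[L(A,B)F](a,z)=\sum_{\ep=\pm1}\frac{\theta(\rho B^{-1}z^\ep a^\pm)}{\theta(z^{2\ep})}\,F(Az^\ep,\la z^\ep).
\end{equation}
The result again lies in $V_\la$ as a function of $a$. By \eqref{shift} and
\eqref{Sprod},
\begin{equation}\label{Lgauge}
[L(A,B)(f\otimes\Phi)](a,\cdot)=S_B^a\,D_A(f)\,S_{\la/B}^a\,\Phi .
\end{equation}
For the step $-1$ we set $D_A(1)=L(A,B)=T_{-1}$. Then \eqref{Lgauge} holds with $-1$ in
place of $\la$.

The operator \eqref{L} is Sklyanin's. Let $z=e^{2\pi\ii\zeta}$, $a=e^{2\pi\ii\alpha}$,
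$u_{1,2}=(u\pm g)/2$, and let $\bar\theta_k(\zeta)=\theta_k(\zeta|\tau/2)$ be Jacobi's
functions. In the gauge of \cite{CDS}, the L-operator of spin $g$ is
\[
\mathrm L(u)=\frac{e^{\pi\ii\zeta^2/\eta}}{\theta_1(2\zeta|\tau)}
\begin{pmatrix}\bar\theta_3(\zeta-u_1)&-\bar\theta_3(\zeta+u_1)\\
-\bar\theta_4(\zeta-u_1)&\bar\theta_4(\zeta+u_1)\end{pmatrix}
\begin{pmatrix}T_\la&0\\0&T_\la^{-1}\end{pmatrix}
\begin{pmatrix}\bar\theta_4(\zeta+u_2)&\bar\theta_3(\zeta+u_2)\\
\bar\theta_4(\zeta-u_2)&\bar\theta_3(\zeta-u_2)\end{pmatrix}e^{-\pi\ii\zeta^2/\eta}.
\]
The functions $\bar\theta_4,\bar\theta_3$ form a basis of $V_\la$. Contract
$\mathrm L(u)\sigma_3$, where $\sigma_3={\rm diag}(1,-1)$, with the row
$(\bar\theta_4(\alpha),\bar\theta_3(\alpha))$ and with the column of coordinates of
$f=b_1\bar\theta_4+b_2\bar\theta_3$. The classical formulae
\begin{gather*}
\bar\theta_4(x)\bar\theta_3(y)-\bar\theta_3(x)\bar\theta_4(y)=2\theta_1(x+y|\tau)\theta_1(x-y|\tau),\qquad
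\theta_1(y|\tau)\propto e^{-\pi\ii y}\theta(e^{2\pi\ii y}),\\
b_1\bar\theta_4(y)-b_2\bar\theta_3(y)=-e^{\pi\ii\tau/2+2\pi\ii y}f(p^{1/2}e^{2\pi\ii y})
\end{gather*}
turn the coefficient of $T_\la$ into a constant multiple of
$\theta(e^{-2\pi\ii u_1}za^\pm)f(\rho e^{2\pi\ii u_2}z)/\theta(z^2)$. The other coefficient
is obtained by $z\to1/z$. Thus, up to a scalar factor,
\begin{equation}\label{dict}
\mathrm L(u)\,\sigma_3\ \propto\ L\bigl(\rho e^{\pi\ii(u-g)},\,\rho e^{\pi\ii(u+g)}\bigr).
\end{equation}
The twin of $\mathrm L(u)$ is denoted $\widetilde{\mathrm L}(u)$.

\section{The intertwining operator}

\subsection{Definition and the contiguous relation}

Call $F$ \emph{admissible} if it is even, meromorphic on $\C^*$, and holomorphic near
the unit circle $\T$. Put
\[
\cM_A(z,x)=\frac{\Gamma(A^{-1}z^\pm x^\pm)}{\Gamma(A^{-2})},\qquad
d\omega(x)=\kappa\,w(x)\frac{dx}{2\pi\ii x}.
\]
For $|z^{\pm1}/A|<1$ the elliptic Fourier transform $\M_AF(z)$ is the integral of
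$\cM_A(z,x)F(x)\,d\omega(x)$ over $\T$. This is the operator $\M(g)$ of \cite{CDS} with
$A=e^{2\pi\ii g}$.

The kernel has poles at the points $\xi=z^{\pm1}A^{-1}p^iq^j$, $i,j\ge0$, and at their
reciprocals. When $\xi$ leaves the unit disc, $1/\xi$ enters it, and the integral jumps by
two equal residues. Adding them back gives
\begin{equation}\label{M}
\M_AF(z)=\int_\T\cM_A(z,x)F(x)\,d\omega(x)+\sum_{|\xi|>1}r_\xi F(\xi),\qquad
r_\xi=2\kappa\,\frac{w(\xi)}{\xi}\mathop{\rm Res}_{x=\xi}\cM_A(z,x).
\end{equation}
The sum is finite, and a small displacement of $\T$ shows that the expressions on the two
sides of $|\xi|=1$ continue each other. So \eqref{M} is the meromorphic continuation in
$A$, in $z$, and in any parameter contained in $F$. For $\xi=z/A$ the coefficient is
\[
r(A,z)=\Gamma(z^{-2})/\Gamma(A^2z^{-2}).
\]
The only factor of $r_\xi$ which depends on $A$ but not on $z$ is the holomorphic function
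$\Gamma(A^{-2}p^iq^j)/\Gamma(A^{-2})$. Hence \eqref{M} may be specialized to any $A$ with
$|A|\le1$. At $A=1$ the integral is multiplied by $1/\Gamma(1)=0$, and taking $|z|$ slightly
larger than $1$ we get $\M_1=1$. Clearly $\M_{-A}=T_{-1}\M_A$.

By \eqref{shift},
$\cM_{A/\la}(\la z,x)=\cM_A(z,x)\,\theta(A^{-1}zx^\pm)/\theta(A^{-2})$.
The interpolation formula \eqref{interp} therefore says that
\begin{equation}\label{kercont}
f(x)\,\cM_A(z,x)=D_A(f)_z\,\cM_{A/\la}(z,x),\qquad f\in V_\la ,
\end{equation}
where the subscript shows the variable acted upon. Integrating for large $A$ and
continuing, we obtain the contiguous relation
\begin{equation}\label{cont}
\M_A\,f=D_A(f)\,\M_{A/\la}
\end{equation}
on admissible functions. It is also true for the step $-1$.

\subsection{Inversion}

We show that, for admissible $\Psi$ and generic $A$ with $|A|<1$,
\begin{equation}\label{inv}
\M_A\M_{1/A}\Psi=\Psi .
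\end{equation}
The function $F=\M_{1/A}\Psi$ is admissible. Take $|z|$ slightly larger than $1$.
Formula \eqref{M} for $\M_AF(z)$ involves the values of $F$ on $\T$ and at finitely many
points $\xi$. All these points except $z/A$ lie in the annulus $|A|<|x|<1/|A|$, where $F$ is
given by the integral alone. At $z/A$ the integral is supplemented by the single term
$r(1/A,z/A)\Psi(z)$. Since $r(A,z)\,r(1/A,z/A)=1$, interchanging the integrations over $\T$
gives
\[
\M_AF(z)=\Psi(z)+\int_\T I_A(z,y)\Psi(y)\,d\omega(y),\qquad
I_A(z,y)=\int_{\mathcal C}\cM_A(z,x)\cM_{1/A}(x,y)\,d\omega(x).
\]
Here the cycle $\mathcal C$ encloses $0$ and the poles of the factors of the form
$\Gamma(b/x)$, and excludes the poles of the factors $\Gamma(bx)$. Such a cycle exists for
generic $y$, and the integral depends only on this separation of poles.

It remains to see that $I_A=0$. Let $f\in V_\la$. By \eqref{kercont},
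\[
f(y)\,\cM_{1/A}(x,y)=D_{1/A}(f)_x\,\cM_{1/\la A}(x,y),\qquad
D_{\la A}(f)_x\,\cM_A(z,x)=f(z)\,\cM_{\la A}(z,x).
\]
Insert the first identity in $I_A$ and transpose, using $D_{1/A}(f)^{\rm t}=D_{\la A}(f)$.
This is legitimate: the denominators $\theta(x^{2})$ and $\theta(x^{-2})$ cancel against $w$,
and the substitutions $x\to\la^{\pm1}x$ take a separating cycle to a separating cycle.
The second identity then yields
\[
f(y)\,I_A(z,y)=f(z)\,I_{\la A}(z,y).
\]
For $f(y)=\theta(zy^\pm)$ we have $f(z)=0$. Hence $I_A=0$, and \eqref{inv} follows.

\subsection{The operator at lattice points}\label{sec:lattice}

Let $\nu=\la_1\cdots\la_k$ be a product of steps, and let $f=f_1\cdots f_k$ with
$f_j\in V_{\la_j}$. Put
\begin{equation}\label{Dnu}
D^\nu_A(f)=D_A(f_1)\,D_{A/\la_1}(f_2)\cdots D_{A/(\la_1\cdots\la_{k-1})}(f_k),
\end{equation}
each factor being taken for its own step. Iterating \eqref{cont} gives
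$\M_Af=D_A^\nu(f)\M_{A/\nu}$. Together with \eqref{inv} this gives the key relation
\begin{equation}\label{key}
\M_A\,f\,\M_{\nu/A}=D^\nu_A(f),\qquad |A|<|\nu| .
\end{equation}
Its left-hand side does not depend on the factorization of $f$ and is linear in $f$.
So $D_A^\nu(f)$ is well defined for all $f\in V_\nu$, and for all $A\in\C^*$, since its
coefficients are holomorphic in $A$.

Putting $A=\nu$ in the iterated contiguous relation and using $\M_1=1$, we find
$\M_\nu f=D_\nu^\nu(f)$. Choosing $f$ without zeros on $\T$, we see that
\[
\M_\nu=D^\nu_\nu(f)\,f^{-1}
\]
is a difference operator. It is the operator denoted $\M(n\eta+m\tau/2)$, or
$\M(\frac12+n\eta+m\tau/2)$, in \cite{CDS}. From now on $\M_\nu$ acts on all even
meromorphic functions, and \eqref{cont} with $A=\la\nu$ is an identity of difference operators.

On the generating function, $D_A^\nu$ has the closed form
\begin{equation}\label{closed}
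D_A^\nu(S_\nu^x)=S^x_{\nu/A}\,\M_\nu\,S_A^x .
\end{equation}
For $\nu=\pm1$ both sides equal $T_{\pm1}$. To pass from $\nu$ to $\la\nu$, put
\[
f=S_\la^{x/\nu},\qquad h=S_\la^{\la x/A},\qquad C=\la\nu/A .
\]
By \eqref{Sprod}, $S^x_{\la\nu}=fS_\nu^{\la x}$ and $S_A^x=hS^{\la x}_{A/\la}$. The induction
hypothesis and \eqref{cont} give, respectively,
\[
D_A^{\la\nu}(S^x_{\la\nu})=D_A(f)\,S_C^{\la x}\cdot\M_\nu S^{\la x}_{A/\la},\qquad
S_C^x\,\M_{\la\nu}S_A^x=S_C^x\,D_{\la\nu}(h)\cdot\M_\nu S^{\la x}_{A/\la}.
\]
The two first-order operators on the left of the dots agree if
$f(Az)S_C(\la z,\la x)=h(\la\nu z)S_C(z,x)$. This is \eqref{Sshift}, because
\[
f(Az)=\theta(\rho xz/C)\,\theta(p^{1/2}x/A\nu z),\qquad
h(\la\nu z)=\theta(\rho Cxz)\,\theta(p^{1/2}x/A\nu z).
\]

\section{The general elliptic R-operator}

\subsection{Reduction to finite-dimensional representations}\label{sec:red}

For the moment let $g_1$ be arbitrary, and put
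\begin{equation}\label{AB}
A=e^{\pi\ii(u+g_1-g_2)},\qquad B=e^{\pi\ii(u+g_1+g_2)},\qquad \rho\nu=e^{2\pi\ii g_1}.
\end{equation}
The general R-operator \cite{DS,CDS} is defined by
\begin{equation}\label{R}
[\R_{12}F](a,z)=S_B(a,z)\iint_{\T^2}\cM_A(z,x)\,\cM_{B/\rho\nu}(a,y)\,
S_{A/\rho\nu}(x,y)\,F(x,y)\,d\omega(x)\,d\omega(y)
\end{equation}
in the region $|A|<|\nu|$, $|\rho\nu a^{\pm1}|<|B|$, $|z^{\pm1}|<|A|$, and by analytic
continuation elsewhere.

The functions $S$ and $\cM$ differ only in normalization, so two of the factors can
exchange roles:
\[
S_{A/\rho\nu}(x,y)=\Gamma(A^2/\nu^2)\,\cM_{\nu/A}(x,y),\qquad
\cM_{B/\rho\nu}(a,y)=\Gamma(B^2/\nu^2)\,S_{\nu/B}(a,y).
\]
For admissible $f$ and $\Phi$, the definition \eqref{R} now reads
\begin{equation}\label{five}
[\R_{12}(f\otimes\Phi)](a,\cdot)=c\;S_B^a\;\M_A\,f\,\M_{\nu/A}\;S^a_{\nu/B}\,\Phi,
\qquad c=\Gamma(A^2/\nu^2)\,\Gamma(B^2/\nu^2).
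\end{equation}
We move $\nu$ to a lattice point, keeping $A/\nu$ and $B/\nu$ fixed. The inner integral does
not change, and the outer one is continued by \eqref{M}. For $f\in V_\nu$, relation
\eqref{key} gives at once
\begin{equation}\label{red}
\R_{12}(f\otimes\Phi)=c\,\LL_\nu(A,B)(f\otimes\Phi),\qquad
[\LL_\nu(A,B)(f\otimes\Phi)](a,\cdot):=S_B^a\,D_A^\nu(f)\,S^a_{\nu/B}\,\Phi .
\end{equation}
The right-hand side is meromorphic in $A,B,a,z$, so it is the continuation to all their
values. Taking $f=S_\nu^x$ and using \eqref{closed}, we arrive at
\begin{equation}\label{main}
\R_{12}\,\Gamma(\rho\nu a^\pm x^\pm)\,\Phi(z)=
c\;\frac{\Gamma(\rho\nu A^{-1}z^\pm x^\pm)}{\Gamma(\rho B^{-1}a^\pm z^\pm)}\;\M_\nu\;
\frac{\Gamma(\rho\nu B^{-1}a^\pm z^\pm)}{\Gamma(\rho A^{-1}z^\pm x^\pm)}\,\Phi(z),
\end{equation}
where $\M_\nu$ acts on $z$. This is the reduction formula of \cite{CDS}, for both lattices.
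Their variables $z_1,z_2,z_3$ are the additive forms of $a,z,x$, and their constant
$1/\Gamma(e^{2\pi\ii(-u+g_1\pm g_2)})$ equals $c$ by reflection.

\subsection{The RLL-relation}\label{sec:RLL}

Let $A_2,B_2$ and $A_3,B_3$ be the parameters \eqref{AB} of the operators $\R_{12}(u-v)$ and
$\R_{13}(u)$ in \eqref{YB}. By \eqref{R}, the third operator is
\begin{equation}\label{R23}
\R_{23}(v)=\mathbb P_{23}\,S_{B_3/A_2}\,\M^{(3)}_{B_3/B_2}\,\M^{(2)}_{A_3/A_2}\,S_{A_3/B_2}.
\end{equation}
Here $S_t$ multiplies by $S_t(z_2,z_3)$, $\M^{(j)}$ acts on $z_j$, and $\mathbb P_{23}$
exchanges $z_2$ and $z_3$. Let $L_j(A,B)$ be the operator \eqref{L} acting on $z_j$ and on a
common space $V_\la$.

If $\mathcal O$ is an integral operator with kernel $\mathcal K(z,x)$ and $Y,Y'$ are difference
operators, we say that $Y\mathcal O=\mathcal OY'$ holds \emph{for kernels} when
$Y_z\mathcal K=(Y')^{\rm t}_x\mathcal K$. Such relations can be added and multiplied, and they
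involve no contours. We need two exchange relations.

The first is
\begin{equation}\label{exS}
S_{A/B'}\,L_3(A,B)\,L_2(A',B')=L_3(B',B)\,L_2(A',A)\,S_{A/B'} .
\end{equation}
Indeed, by \eqref{L},
\[
L_3(A,B)L_2(A',B')F=\sum_{x=z_2^{\pm1},\ z=z_3^{\pm1}}
\frac{\theta(\rho B^{-1}za^\pm)\,\theta(\rho x/zAB')\,\theta(\rho xzA/B')}{\theta(z^2)\,\theta(x^2)}\,
F(A'x,\la x,\la z).
\]
Exchanging $A$ and $B'$ affects only the last theta function in the numerator, and
\eqref{Sshift} accounts for the change.

The second holds for every matrix element of the L-operator:
\begin{equation}\label{exM}
L(B,A)_z\,\Gamma(tz^\pm x^\pm)=L(A,B)^{\rm t}_x\,\Gamma(tz^\pm x^\pm),\qquad t=A/B .
\end{equation}
It says that $L(B,A)\M_{B/A}=\M_{B/A}L(A,B)$ for kernels. The matrix elements of $L(A,B)$
are $X[f(Az)h(\la z/B)]$, with $f$ and $h=S_\la^a$ in $V_\la$. By \eqref{shift} and
\eqref{transp}, relation \eqref{exM} is the identity
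\[
\sum_{\ep=\pm1}\frac{f(Bz^\ep)\,h(\la z^\ep/A)\,\theta(sz^\ep x^\pm)}{\theta(z^{2\ep})}
=\sum_{\ep=\pm1}\frac{f(\la x^\ep/A)\,h(Bx^\ep)\,\theta(sx^\ep z^\pm)}{\theta(x^{2\ep})},
\qquad s=\frac{A}{\la B}.
\]
As a function of $x$, the left-hand side lies in $V_\la$. The right-hand side $E(x)$ is even,
satisfies $E(px)=E(x)/(px^2)$, and has at most simple poles at $x^2\in p^{\mathbb Z}$.
But $E(x)$ is invariant under $x\to1/x$, and $xE(x)$ under $x\to p/x$. Simple poles at the
fixed points $\pm1$ and $\pm p^{1/2}$ are thus impossible, and $E\in V_\la$. At $x=sz$ one
term survives on each side, and both equal $\theta(s^2)f(z/B)h(Az/\la)$. By symmetry the two
sides also agree at $x=s/z$, so they coincide.

Now carry $L_3(A_3,B_3)L_2(A_2,B_2)$ through the factors of \eqref{R23}, from right to left.
By \eqref{exS} and \eqref{exM} the parameters change as follows:
\[
(A_3,B_3;A_2,B_2)\to(B_2,B_3;A_2,A_3)\to(B_3,B_2;A_3,A_2)\to(A_2,B_2;A_3,B_3).
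\]
After applying $\mathbb P_{23}$ we obtain, for kernels,
\begin{equation}\label{RLL}
L_2(A_2,B_2)\,L_3(A_3,B_3)\,\R_{23}=\R_{23}\,L_3(A_3,B_3)\,L_2(A_2,B_2).
\end{equation}
For the step $-1$ this is obvious, since the kernel is unchanged when all four variables
change sign.

Relation \eqref{RLL} also holds on even holomorphic functions, for $z_2,z_3$ near $\T$, when
\begin{equation}\label{deep}
|A_2|\ll|A_3|\ll|B_2|\ll|B_3| .
\end{equation}
In this region the kernel is holomorphic for $|\la|\le|x_j|\le|\la|^{-1}$, and the denominators
in \eqref{L} cancel against $w$. Transposition is then a shift of contours which crosses no poles.

\section{Fusion construction}

\subsection{Fusion of L-operators}\label{sec:fus}

For a single step, \eqref{Lgauge} shows that $\LL_\la=L$. In general, insert
$S^a_{\la/B}S^a_{B/\la}=1$ after the first factor of \eqref{Dnu}. For $h\in V_\la$ and
$f\in V_\nu$ this gives
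\[
S_B^aD_A^{\la\nu}(hf)S^a_{\la\nu/B}=
\bigl(S_B^aD_A(h)S^a_{\la/B}\bigr)\bigl(S^a_{B/\la}D^\nu_{A/\la}(f)S^a_{\la\nu/B}\bigr).
\]
Let $\Pi:V_\la\otimes V_\nu\to V_{\la\nu}$ be multiplication of functions, which is surjective.
The last identity states that
\begin{equation}\label{fus}
\LL_{\la\nu}(A,B)\,\Pi=\Pi\;L(A,B)\,\LL_\nu(A/\la,B/\la),
\end{equation}
where $L$ acts on $V_\la$, $\LL_\nu$ acts on $V_\nu$, and both act on $z$. The same holds for
the step $-1$. By induction, $\LL_\nu$ preserves $V_\nu$ in the first factor. It is therefore a
square matrix of difference operators, with coefficients holomorphic in $A$ and $B$.

Let $\nu=q^{n/2}p^{m/2}$. By Sect.~\ref{sec:spaces}, multiplication identifies
${\rm Sym}^nV_{q^{1/2}}\otimes{\rm Sym}^mV_{p^{1/2}}$ with $V_\nu$. Iterating \eqref{fus} and
using \eqref{dict}, we obtain
\begin{equation}\label{Rfus}
\LL_\nu\ \propto\ {\rm Sym}\ \prod_{i=0}^{n-1}\mathrm L(u'-2i\eta)\sigma_3\
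\prod_{j=0}^{m-1}\widetilde{\mathrm L}(u'-2n\eta-j\tau)\sigma_3,\qquad u'=u+g_1-2\eta-\tau .
\end{equation}
The factors have spin $g_2$, are ordered from left to right, and have separate auxiliary spaces,
which are symmetrized within each species. This is the fused operator of
\cite{CDS}.\footnote{The last display of the fusion section of \cite{CDS} has $\eta+\tau/2$
where \eqref{Rfus} has $2\eta+\tau$. This appears to be a misprint: for $(n,m)=(1,0)$ our value
$u'=u-\tau/2$ is the one found in the two-dimensional reduction of that paper.}
On the second lattice one more factor $T_{-1}$ stands on the right.

Suppose also that $B/A=e^{2\pi\ii g_2}=\rho\mu$, where $\mu$ is a lattice point. By \eqref{exM}
with $A$ and $B$ exchanged, every matrix element of $L(A,B)$ takes $S_\mu^x$ to a linear
combination of $S_\mu^{\la x}$ and $S_\mu^{x/\la}$. So it preserves $V_\mu$, as does $T_{-1}$.
All the factors in \eqref{fus} have the same ratio $B/A$. Hence $\LL_\nu$ preserves
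$V_\nu\otimes V_\mu$, and its matrix is generated by \eqref{main} with $\Phi=S_\mu^y$.

\subsection{The Yang-Baxter equation}

Put $\LL_{1j}=\LL_\nu(A_j,B_j)$. After the scalar factors are cancelled, \eqref{YB} becomes
\begin{equation}\label{LLR}
\LL_{12}\,\LL_{13}\,\R_{23}=\R_{23}\,\LL_{13}\,\LL_{12}.
\end{equation}
We prove it in two settings. In the first, $g_2$ and $g_3$ are arbitrary, $\R_{23}$ is the
integral operator, and \eqref{LLR} is a relation for kernels. In the second,
$B_2/A_2=\rho\mu$ with $\mu$ a lattice point, $\R_{23}$ is its restriction to $V_\mu$, and
\eqref{LLR} is an identity between matrices of difference operators in $z_3$.

Let $\nu$ be a single step. The first case is \eqref{RLL}. For the second, apply \eqref{RLL} in
the region \eqref{deep} to $f\otimes\Phi_2\otimes\Phi_3$, where $\Phi_2\in V_\mu$ and $\Phi_3$ is
an even Laurent polynomial. The L-operators send $\Phi_2$ and $\Phi_3$ to admissible functions,
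since an even function has no simple pole at $\pm1$. Now continue in $A_2$ to the value
$B_2/\rho\mu$. This parameter does not enter the inner integral in the expression \eqref{five}
for $\R_{23}$, so the continuation is the one made in Sect.~\ref{sec:red}. At the endpoint $L_2$
preserves $V_\mu$, and \eqref{red} applies on both sides. This proves \eqref{LLR} for an open set
of the remaining parameters, and hence for all of them.

The general case follows by induction, in the same way for both settings. Label the factors of
$V_\la\otimes V_\nu$ by $0$ and $0'$. Operators with disjoint labels commute, so \eqref{fus} gives,
for the lattice point $\la\nu$,
\[
\LL_{12}\LL_{13}\,\Pi=\Pi\,(L_{02}L_{03})(\LL_{0'2}\LL_{0'3}),\qquad
\LL_{13}\LL_{12}\,\Pi=\Pi\,(L_{03}L_{02})(\LL_{0'3}\LL_{0'2}).
\]
In the second brackets all four parameters are divided by $\la$. This does not change $\R_{23}$,
which depends only on their ratios. Thus $\R_{23}$ intertwines the corresponding brackets, and
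therefore their products. Since $\Pi$ is surjective, \eqref{LLR} holds for $\la\nu$.
We have proved the following.

\begin{theorem}
Let $p,q$ be incommensurate, and let $e^{2\pi\ii g_1}=\rho\nu$ with $\nu=\pm q^{n/2}p^{m/2}$,
$n,m\ge0$.
\begin{itemize}
\item[\rm(a)] The operator $\R_{12}(u|g_1,g_2)$ restricts to the $(n+1)(m+1)$-dimensional space
$V_\nu$ in the first factor. The restriction is the matrix of difference operators determined by
\eqref{main}. If $e^{2\pi\ii g_2}=\rho\mu$ for a lattice point $\mu$, it preserves
$V_\nu\otimes V_\mu$.
\item[\rm(b)] Up to a scalar, the restriction is the fused operator \eqref{Rfus}, multiplied on the
right by $T_{-1}$ on the second lattice.
\item[\rm(c)] If $g_2$ is a lattice spin and $g_3$ is arbitrary, the restricted operators satisfy
\eqref{YB} on all even meromorphic functions of $z_3$. In particular, for three lattice spins the
finite R-matrices satisfy \eqref{YB}. For arbitrary $g_2$ and $g_3$, equation \eqref{YB} holds for
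kernels, with the integral operator $\R_{23}$.
\end{itemize}
\end{theorem}

The relation for kernels implies the relation on any test function for which the shifts of
contours cross no poles. In the region \eqref{deep}, with inequalities depending on $\nu$, it is
enough that the function be even and holomorphic and vanish to sufficiently high order at finitely
many values of each variable.

\section{Conclusion}

The reduction and the fusion in \cite{CDS} are the two sides of the relation \eqref{key}. That
relation needs only the interpolation formula \eqref{interp}, which also supplies the inversion
formula. The closed form \eqref{main} takes one induction, and YBE takes one more comparison of two
elements of $V_\la$ at two points. No integral with a nonzero value has to be evaluated.

The argument does not give YBE for three integral operators with generic spins. That is the theorem
of \cite{DS}, proved there with the full star-triangle relation, and it is not needed here. As in
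\cite{CDS}, commensurate bases have been left aside. It would be interesting to see what the product
\eqref{Dnu} gives in that case, where the spaces $V_\nu$ may have smaller dimension.

\end{document}
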